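\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{On the continuous trading limit of a kinetic market model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Cordier, Pareschi and
Toscani which leads from their kinetic model of a market economy to a
Fokker-Planck equation for the wealth. A single Taylor estimate, valid whether
or not a trade is refused by the no-debt rule, is applied to three test
functions. The first bounds the moments, the second controls the mean wealth,
and the third, an explicit solution of the backward equation, gives the limit.
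No compactness argument is needed. The whole family of solutions converges, with
a rate, and the limit density is given by a formula.
\end{abstract}

{\bf Keywords.} Wealth distribution, Boltzmann equation, Fokker-Planck
equation, quasi-invariant limit, duality.

\tableofcontents

\section{Introduction}

Kinetic models of a market describe the distribution of wealth as the outcome of
a large number of trades between pairs of agents. One of their aims is to account
for the power law observed by Pareto \cite{Pa} among the highest incomes. In the
model of Cordier, Pareschi and Toscani \cite{CPT}, each trade combines an
exchange of a fraction $\gamma$ of the wealth with a random return of variance
$\sigma^2$, and it is cancelled if it would leave one of the two agents in debt.

The main result of \cite{CPT} concerns the continuous trading limit, in which
$\gamma\to0$ with $\sigma^2=\lambda\gamma$, and time is measured by
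$\tau=\gamma t$. It states that, along a subsequence, the wealth distribution
tends to a probability density with constant mean $m$, which is a weak solution of
\begin{equation}\label{FP}
\frac{\partial g}{\partial\tau}
=\frac\lambda2\frac{\partial^2}{\partial w^2}\bigl(w^2g\bigr)
+\frac{\partial}{\partial w}\bigl((w-m)g\bigr).
\end{equation}
This equation, whose equilibrium has a Pareto tail, had been obtained by Bouchaud
and M\'ezard \cite{BM} from a mean-field stochastic equation. It was later studied
in detail in \cite{TT}.

The argument in \cite{CPT} begins with separate computations for the mean and for
the higher moments. It then expands the collision operator when no trade is
refused, and adds two further remainders to cover the general case. The
extraction of a subsequence and the absolute continuity of the limit are left to
the reader. The same scheme has been used for many related models, for instance
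in \cite{PT,CPP}. More recently, Loy and Tosin \cite{LT} have developed the
Fokker-Planck asymptotics of linear interaction rules by Fourier methods, and
Tosin \cite{To} has proved convergence in the $2$-Wasserstein distance for
compromise-diffusion rules on dense graphs. In these two works the interaction
rate does not depend on the states of the agents, as it does under the no-debt
rule. For the Kac equation, a quantitative grazing limit was obtained by
probabilistic methods in \cite{FG}.

We shall see that the theorem of \cite{CPT}, no-debt rule included, follows from
two observations. First, a trade can be refused only if the noise is large, and
for large noise the Taylor remainder obeys a trivial bound whatever the outcome.
Refused trades therefore need no analysis of their own, and one inequality
contains all the estimates on the kinetic equation. Second, the stochastic flow
behind (\ref{FP}) is affine in the initial wealth. Its derivatives can be read
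off at once, so that the two equations can be compared directly. This removes
the extraction of subsequences and the identification of their limits, and no
Fourier or transport distance is required. The one tool we add is It\^o's formula
for a scalar linear equation.

The comparison itself is the classical interpolation of Lindeberg \cite{Li} and
Trotter \cite{Tr}, in the form used for the weak error of numerical schemes by
Talay and Tubaro \cite{TaTu}. The second order expansion with H\"older test
functions comes from \cite{CPT}, the resulting distance is of the type introduced
by Zolotarev \cite{Zo}, and the stochastic equation is the one of \cite{BM}. Our
contribution is the way these ingredients are put together. No estimate from
these papers is used.

Section 2 recalls the model and the notion of solution. In Section 3 we prove the
estimate for one trade and deduce the bounds on the moments. The limit is carried
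out in Section 4, which ends with the precise statement, Theorem \ref{main}.

\section{The kinetic model of trading}

Two agents with wealths $w,w_*\in\R_+=[0,\infty)$ propose the trade
\begin{equation}\label{trade}
w'=(1-\gamma)w+\gamma w_*+\eta w,\qquad
w_*'=(1-\gamma)w_*+\gamma w+\eta_*w_* .
\end{equation}
Here $0<\gamma<1$, $\eta=\sigma Y$ and $\eta_*=\sigma Y_*$, where $Y$ and $Y_*$
are independent and have the same law, and $\sigma^2=\lambda\gamma$ for a fixed
$\lambda>0$. The trade takes place when $w'\ge0$ and $w'_*\ge0$, and we denote by
$\chi$ the indicator of this event.

We fix $\delta>0$ and set
\[
p=2+\delta,\qquad \theta=\min\{\delta,1\}.
\]
Let $\M_p$ be the set of probability measures on $\R_+$ with a finite moment of
order $p$, endowed with weak convergence. We write $\la f,\phi\ra$ for the integral
of $\phi$ against $f$. Our assumptions are that the initial datum $f_0$ is a
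probability density in $\M_p$, whose mean we call $m$, and that
\begin{equation}\label{hyp}
\E Y=0,\qquad \E Y^2=1,\qquad \E|Y|^p<\infty .
\end{equation}
They are implied by those of \cite{CPT}, where $Y$ has in addition a symmetric
density and a moment of order $2+\alpha$ with $\alpha>\delta$.

In the time scale $\tau=\gamma t$, the Boltzmann equation for the density
$g_\gamma(w,\tau)=f(w,t)$ has the weak form
\begin{equation}\label{weak}
\frac{d}{d\tau}\la g_\gamma,\phi\ra
=\int_{\R_+^2}K_\gamma\phi(w,w_*)\,g_\gamma(w,\tau)g_\gamma(w_*,\tau)\,dw\,dw_*,
\end{equation}
where
\[
K_\gamma\phi(w,w_*)=\frac1\gamma\,\E\bigl[\chi\,(\phi(w')-\phi(w))\bigr].
\]
The bracket is understood to be zero when $\chi=0$. To specify the test
functions, write $p=k+\beta$ with $k$ an integer and $0<\beta\le1$. The class
$\F_p$ of \cite{CPT} consists of the functions $\phi$ on $\R_+$ such that
$\phi(0)=\phi'(0)=0$ and $\phi^{(k)}$ is H\"older continuous of order $\beta$. A
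weak solution is a family of probability densities $g_\gamma(\tau)\in\M_p$ with
$g_\gamma(0)=f_0$ such that, for every $\phi\in\F_p$, the function
$\la g_\gamma(\tau),\phi\ra$ is continuous for $\tau\ge0$ and satisfies
(\ref{weak}) for $\tau>0$. In what follows $g_\gamma$ is any weak solution.

For fixed $\gamma$, equation (\ref{weak}) is an ordinary differential equation in
the space of signed measures with norm $|\nu|_p=\la|\nu|,(1+w)^p\ra$. Let us check
this, since it allows us to use more general test functions. If
$|\phi|\le(1+w)^p$, then $|K_\gamma\phi|\le c_\gamma(1+w)^p(1+w_*)^p$ by
(\ref{hyp}). Thus the right-hand side of (\ref{weak}) can be written as
$\la Q(g_\gamma,g_\gamma),\phi\ra$, with $Q$ bilinear and bounded for
$|\cdot|_p$. Since $w^p\in\F_p$, the norm $|g_\gamma(\tau)|_p$ is locally bounded
in time. The two measures
\[
g_\gamma(\tau)-f_0\qquad\mbox{and}\qquad\int_0^\tau Q(g_\gamma,g_\gamma)\,ds
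\]
agree on $C_c^\infty(0,\infty)\subset\F_p$ and have total mass zero, so they
coincide. It follows that $g_\gamma$ is locally Lipschitz in time for the norm
$|\cdot|_p$, and then that it is of class $C^1$ for this norm. In particular,
(\ref{weak}) holds for every continuous $\phi$ bounded by a multiple of $(1+w)^p$.

\section{Main estimates for the kinetic equation}

For $\phi\in C^2(\R_+)$, let $\|\phi\|$ be the least constant $N$ such that, for
all $v,w\ge0$,
\begin{equation}\label{norm}
\begin{aligned}
|\phi^{(j)}(w)|&\le N(1+w)^{p-j},\qquad j=0,1,2,\\
|\phi''(v)-\phi''(w)|&\le N|v-w|^\theta(1+v+w)^{\delta-\theta}.
\end{aligned}
\end{equation}
This norm is finite as soon as $\phi^{(k)}$ is H\"older continuous of order
$\beta$. Indeed, successive integrations give
$\phi^{(j)}=O((1+w)^{p-j})$ for $j\le k$. The second line of (\ref{norm}) is the
H\"older condition itself when $\delta\le1$, and follows from the bound on
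$\phi'''$ when $\delta>1$. Hence $\|\phi\|<\infty$ for all $\phi\in\F_p$, and also
for $\phi=w$ and $\phi=(1+w)^p$.

We denote by $C$ constants that depend only on $p$, $\lambda$ and $\E|Y|^p$.
Constants $C_T$ may also depend on a time $T>0$ and on $\la f_0,w^p\ra$. None of
them depends on $\gamma$ or $\phi$.

Let $\|\phi\|<\infty$, and consider one trade. We set
\[
D=w'-w=\gamma(w_*-w)+\eta w,\qquad S=1+w+w_*,\qquad Z=\gamma+|\eta|+|\eta_*|,
\]
so that $|D|\le ZS$, and we estimate
\[
R=\chi\,(\phi(w')-\phi(w))-\phi'(w)D-\tfrac12\phi''(w)D^2 .
\]
If $Z\le1$, all the coefficients in (\ref{trade}) are nonnegative, and $\chi=1$.
Then $R=\frac12D^2(\phi''(\tilde w)-\phi''(w))$ for some $\tilde w$ between $w$
and $w'$. Since $1+w+\tilde w\le3S$, the second line of (\ref{norm}) gives
$|R|\le C\|\phi\|Z^{2+\theta}S^p$. If $Z>1$, then $1+w$, $1+|w'|$ and $|D|$ are
at most $2ZS$. By the first line of (\ref{norm}), each of the four terms of $R$ is
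at most $\|\phi\|(2ZS)^p$ in absolute value, whatever the value of $\chi$. In both
cases,
\[
|R|\le C\|\phi\|\,(Z^{2+\theta}+Z^p)\,S^p .
\]
Now $Z\le\sqrt\gamma\,(1+\sqrt\lambda|Y|+\sqrt\lambda|Y_*|)$ and $2+\theta\le p$,
whence $\E|R|\le C\gamma^{1+\theta/2}\|\phi\|S^p$. Moreover
\[
\E D=\gamma(w_*-w),\qquad \E D^2=\lambda\gamma w^2+\gamma^2(w_*-w)^2,
\]
and $(w_*-w)^2|\phi''(w)|\le\|\phi\|S^p$. Dividing by $\gamma$, we arrive at the
basic inequality
\begin{equation}\label{key}
\Bigl|K_\gamma\phi(w,w_*)-(w_*-w)\phi'(w)-\frac\lambda2w^2\phi''(w)\Bigr|
\le C\gamma^{\theta/2}\|\phi\|\,S^p .
\end{equation}

The moments of $g_\gamma$ are controlled by two special cases of (\ref{key}). Let
\[
M_\gamma(\tau)=\la g_\gamma(\tau),(1+w)^p\ra,\qquad
m_\gamma(\tau)=\la g_\gamma(\tau),w\ra,
\]
and note that the integral of $S^p$ against $g_\gamma(w)g_\gamma(w_*)$ is at most
$2^pM_\gamma$. For $\phi=(1+w)^p$, inequality (\ref{key}) implies
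$|K_\gamma\phi|\le CS^p$, so that $M_\gamma'\le CM_\gamma$. For $\phi=w$, the term
$w_*-w$ has integral zero, so that $|m_\gamma'|\le C\gamma^{\theta/2}M_\gamma$.
Therefore
\begin{equation}\label{mom}
M_\gamma(\tau)\le C_T,\qquad |m_\gamma(\tau)-m|\le C_T\gamma^{\theta/2},
\qquad 0\le\tau\le T .
\end{equation}

Finally, let
\[
L\phi=(m-w)\phi'+\frac\lambda2w^2\phi''
\]
be the formal adjoint of the operator in (\ref{FP}). We integrate (\ref{key})
against $g_\gamma(w)g_\gamma(w_*)$, which turns $w_*$ into $m_\gamma$. Replacing
$m_\gamma$ by $m$ costs at most $|m_\gamma-m|\,\|\phi\|M_\gamma$. By (\ref{mom}),
we obtain
\begin{equation}\label{cons}
\bigl|\la\partial_\tau g_\gamma,\phi\ra-\la g_\gamma,L\phi\ra\bigr|
\le C_T\gamma^{\theta/2}\|\phi\|,\qquad 0\le\tau\le T .
\end{equation}

\section{Passage to the continuous trading limit}

We first write down the limit. Let $B$ be a standard Brownian motion. The linear
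equation
\[
dX_\tau=(m-X_\tau)\,d\tau+\sqrt\lambda\,X_\tau\,dB_\tau,\qquad X_0=w,
\]
has a unique solution, which is a time-homogeneous Markov process and is given by
variation of constants \cite[Chapter 5]{KS}. Namely, $X_\tau=a_\tau w+b_\tau$, with
\begin{equation}\label{flow}
a_\tau=e^{\sqrt\lambda B_\tau-(1+\lambda/2)\tau}>0,\qquad
b_\tau=m\int_0^\tau\frac{a_\tau}{a_s}\,ds\ge0 .
\end{equation}
Since $a_\tau/a_s$ has the same lognormal law as $a_{\tau-s}$, every positive
moment of $a_\tau$ and of $b_\tau$ is bounded on $[0,T]$. We set
\[
P_\tau\phi(w)=\E\,\phi(a_\tau w+b_\tau).
\]

Affine changes of variable preserve the class (\ref{norm}). Given $a>0$ and
$b\ge0$, put $r=1+a+b$. The $j$-th derivative of $\phi(aw+b)$ is
$a^j\phi^{(j)}(aw+b)$, while
\[
1+aw+b\le r(1+w),\qquad 1+(av+b)+(aw+b)\le2r(1+v+w).
\]
Substitution in (\ref{norm}) gives $\|\phi(a\,\cdot+b)\|\le(2r)^p\|\phi\|$. This
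bound allows us to differentiate twice under the expectation, and yields
\begin{equation}\label{stab}
\|P_\tau\phi\|\le C_T\|\phi\|,\qquad 0\le\tau\le T .
\end{equation}

For $\|\phi\|<\infty$, It\^o's formula gives
\begin{equation}\label{ito}
P_\tau\phi(w)=\phi(w)+\int_0^\tau P_sL\phi(w)\,ds .
\end{equation}
Here the stochastic integral has mean zero, because $\phi'$ grows polynomially and
the moments of $X_s$ are bounded on $[0,T]$. For the same reason $P_sL\phi(w)$ is
continuous in $s$, and it is bounded on $[0,T]$ by $C_T\|\phi\|(1+w)^p$. By
(\ref{stab}), we may also apply (\ref{ito}) to $P_\tau\phi$ in place of $\phi$.
Differentiating the Markov identity $P_{\tau+h}\phi=P_hP_\tau\phi$ at $h=0^+$, we
find the backward equation
\begin{equation}\label{back}
\partial_\tau P_\tau\phi=LP_\tau\phi .
\end{equation}

Extend $f_0$ by zero to the negative axis, and define
\begin{equation}\label{sol}
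g(w,\tau)=\E\left[\frac1{a_\tau}\,f_0\!\left(\frac{w-b_\tau}{a_\tau}\right)\right].
\end{equation}
This is an average of probability densities on $\R_+$, hence a probability
density. A change of variable shows that
$\la g(\tau),\phi\ra=\la f_0,P_\tau\phi\ra$. In particular, $g(0)=f_0$ and
$g(\tau)\in\M_p$. Integrating (\ref{ito}) against $f_0$, we see that
$\la g,\phi\ra$ is of class $C^1$ in time whenever $\|\phi\|<\infty$, with
\begin{equation}\label{FPweak}
\frac d{d\tau}\la g,\phi\ra=\la g,L\phi\ra .
\end{equation}
This is the weak form of (\ref{FP}). For $\phi=w$ it reads
$\frac d{d\tau}\la g,w\ra=m-\la g,w\ra$, so that the mean of $g$ remains equal
to $m$.

It remains to compare $g_\gamma$ with $g$. Fix $\tau\in(0,T]$ and $\phi$ with
$\|\phi\|<\infty$, and let
\[
u_s=P_{\tau-s}\phi,\qquad H(s)=\la g_\gamma(s),u_s\ra,\qquad 0\le s\le\tau .
\]
Then $H(\tau)=\la g_\gamma(\tau),\phi\ra$ and
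$H(0)=\la f_0,P_\tau\phi\ra=\la g(\tau),\phi\ra$. We know that $g_\gamma$ is of
class $C^1$ for the norm $|\cdot|_p$, and that $u_s(w)$ is of class $C^1$ in $s$,
with $|u_s|+|\partial_su_s|\le C_T\|\phi\|(1+w)^p$. By dominated convergence the
product rule applies to $H$, and (\ref{back}) gives
\[
H'(s)=\la\partial_sg_\gamma,u_s\ra-\la g_\gamma,Lu_s\ra .
\]
This is the quantity estimated in (\ref{cons}), for the test function $u_s$.
Together with (\ref{stab}), that estimate gives
$|H'(s)|\le C_T\gamma^{\theta/2}\|\phi\|$, and the same bound, multiplied by $T$,
holds for $|H(\tau)-H(0)|$. As all functions in $C_c^\infty(0,\infty)$ have finite
norm and $g(\tau)$ is a probability density, weak convergence follows. This
completes the proof of the following result, which contains Theorem 4.1 of
\cite{CPT}.

\begin{theorem}\label{main}
Let $p=2+\delta$ with $\delta>0$, let $f_0\in\M_p$ be a probability density with
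mean $m$, and let $Y$ satisfy (\ref{hyp}). For $0<\gamma<1$ and
$\sigma^2=\lambda\gamma$, let $g_\gamma$ be a weak solution of the scaled
Boltzmann equation (\ref{weak}) with initial datum $f_0$. Then, as $\gamma\to0$,
$g_\gamma(\tau)$ converges weakly, for every $\tau\ge0$, to the probability
density $g(\tau)\in\M_p$ given by (\ref{sol}). More precisely, for every $T>0$ and
every $\phi$ with $\|\phi\|<\infty$, and in particular for every $\phi\in\F_p$,
\[
\sup_{0\le\tau\le T}\bigl|\la g_\gamma(\tau)-g(\tau),\phi\ra\bigr|
\le C_T\,\gamma^{\min\{\delta,1\}/2}\,\|\phi\| .
\]
The limit has initial datum $f_0$, satisfies the weak form (\ref{FPweak}) of the
Fokker-Planck equation (\ref{FP}) for all these test functions, and has mean
wealth $m$ at all times.
\end{theorem}

Although this is not needed for the theorem, we recall how the Pareto tail appears
in (\ref{flow}). As $\tau\to\infty$, $a_\tau$ tends to zero almost surely, while
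$b_\tau$ has, by time reversal, the law of $m\int_0^\tau a_s\,ds$. By Dufresne's
identity \cite{Du}, $\int_0^\infty a_s\,ds$ has the law of $(\mu-1)/G$, where $G$
is a standard gamma variable of shape $\mu=1+2/\lambda$. Hence, for $m=1$,
$g(\tau)$ converges weakly to
\[
g_\infty(w)=\frac{(\mu-1)^\mu}{\Gamma(\mu)}\,w^{-1-\mu}\,e^{-(\mu-1)/w},
\]
which is the equilibrium found in \cite{BM,CPT}.

\section{Conclusions}

We derived the continuous trading limit from the single inequality (\ref{key}),
tested with $(1+w)^p$, with $w$, and with the solution of the backward equation.
The no-debt rule entered only through the fact that a trade with
$\gamma+|\eta|+|\eta_*|\le1$ is always accepted. The argument shows in addition
that no subsequence has to be extracted, that the error is at most of order
$\gamma^{\min\{\delta,1\}/2}$ on bounded time intervals, and that the market
returns need not be symmetric or have more moments than the initial wealth. The
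constants grow with $T$, so that the estimate does not by itself compare the
large-time behavior of the two equations.

\end{document}
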